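\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\widehat{\g}}
\newcommand{\sw}{\mathfrak{sl}}
\newcommand{\su}{\widehat{\sw}_2}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ze}{\zeta}
\newcommand{\ot}{\otimes}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\res}{{\mathrm{res}}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Fr}{\on{Fr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[A direct approach to $\ep$--characters]{A direct approach to the
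$q$--characters at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Frenkel and Mukhin that
the $q$--character at a root of unity is an injective ring homomorphism
compatible with specialization. We also recover their formula for the
characters of Frobenius pull-backs.
\end{abstract}

\maketitle

\section{Introduction}

Frenkel and Reshetikhin \cite{FR} attached a $q$--character to each
finite-dimensional module over a quantum affine algebra $U_q\G$ with
generic $q$. Frenkel and Mukhin \cite{FM} carried the construction over
to the restricted specialization $U^\res_\ep\G$ at a root of unity
$\ep$. Their main theorem \cite[Theorem 3.2]{FM} says that the
$\ep$--character embeds the Grothendieck ring into a ring of Laurent
polynomials, and that $q$--characters become $\ep$--characters at
$q=\ep$. Here we prove this directly, for every simple $\g$ and every
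$\ep$ (Theorem \ref{main}).

The proof in \cite{FM} passes through generic $q$. One first shows that
the specialization map of Grothendieck rings is onto. This uses the
classification of irreducible modules by Drinfeld polynomials, both for
generic $q$ and at $\ep$ \cite{CP2}, and the lattices constructed in
\cite{CP3}. One then quotes the generic case from \cite{FR}, which in
turn rests on Damiani's coproduct formula \cite{D} and on the
factorization of irreducible $U_q\su$--modules into evaluation modules
\cite{CP1}. Specialization of characters was studied further, for odd
order, by Jakeli\'c and Moura \cite{JM}. For $q$ not a root of unity,
Gautam and Toledano Laredo \cite{GTL} determine the eigenvalues of the
Cartan currents without the classification. They use instead a
straightening identity derived from \cite[Lemma 5.1]{CP2} and the
rationality of the half-currents.

Our argument treats all values of $q$ at once, so no module has to be
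lifted to generic $q$. It needs no classification or existence theorem
for modules, and the only modules it constructs are tensor products of
two-dimensional ones for $\su$. Apart from textbook material, we assume
only the structure needed to state the theorem: the Drinfeld
realization and the triangular decomposition of the restricted form.

The main point is to see that the two Cartan series $\PP^+(u)$ and
$\PP^-(u)$ are governed by the same parameters. At a root of unity this
cannot be read off from the currents $\Phi^\pm(u)$, in which factors
invariant under $u\mapsto\ep^2u$ cancel. We obtain it by computing one
vector in two ways. If $v$ is a highest weight vector of weight $n$ for
$\su$, then $(x^-_0)^{(n-j)}(x^-_1)^{(j)}v$ detects the $j$-th
coefficient of $\PP^+$. The two factors commute up to a power of $q$,
and in the opposite order they detect the $(n-j)$-th coefficient of
$\PP^-$ (Proposition \ref{top}).

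Two known identities are used along the way. Lemma \ref{coprod} is a
weak form of the formula of \cite{D}, and Lemma \ref{garland} is a weak
form of the quantum Garland identity \cite{G,CP1,CP2}. The earlier
proof depends on both, and we give short proofs of both. The induction
in the first is modelled on computations for $\sw_2$ and for Yangians
\cite{CP1,K}. The reduction to rank one, and the deductions of
multiplicativity and injectivity, follow \cite{K,FR}.

Finally, in Section \ref{frob} we use Lemma \ref{garland} to find the
action of $\PP^+(u)$ on a Frobenius pull-back. This gives the character
formula of \cite[Theorem 5.7]{FM}. The decomposition theorem of
\cite{CP2} and \cite[Theorem 5.4]{FM} is neither used nor reproved.

\section{Definitions}

\subsection{Root data}

Let $\g$ be a simple Lie algebra with Cartan matrix
$(C_{ij})_{i,j\in I}$, coprime symmetrizers $r_i$, and lacing number
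$r^\vee$. Let $\al_i$ and $\omega_i$ be the simple roots and the
fundamental weights. Weights are written as $\la=\sum\la_i\omega_i$,
and $\beta>0$ means that $\beta$ is a nonempty sum of roots $\al_i$,
$i\in I$. Put $\hat I=I\cup\{0\}$, and let $\delta$ be the minimal
positive imaginary root of $\G$. It contains $\al_0$ exactly once. Fix
signs $o(i)=\pm1$, $i\in I$, which are opposite at adjacent vertices.

\subsection{Quantum affine algebras}

Let $U=U_q\G$ be the quantum affine algebra of level zero over $\C(q)$.
It has generators $x_i^\pm,k_i^{\pm1}$, $i\in\hat I$, and coproduct
$$
\Delta k_i=k_i\ot k_i,\quad
\Delta x_i^+=x_i^+\ot1+k_i\ot x_i^+,\quad
\Delta x_i^-=x_i^-\ot k_i^{-1}+1\ot x_i^-.
$$
We write $U=\bigoplus U_\beta$ for its grading by the root lattice of
$\g$. We put $q_i=q^{r_i}$ and use the symmetric $q$--numbers,
$q$--binomials and divided powers.

The Drinfeld generators \cite{B} are
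$x^\pm_{i,r}=o(i)^rT_{\check\omega_i}^{\mp r}(x_i^\pm)$ and the
commuting elements $k_i^{\pm1}$, $h_{i,m}$ ($i\in I$, $r\in\Z$,
$m\ne0$), with the braid group action normalized as in \cite{BCP,FM}.
They satisfy $k_ix^\pm_{j,r}k_i^{-1}=q_i^{\pm C_{ij}}x^\pm_{j,r}$ and
\begin{gather}
[h_{i,m},x^\pm_{j,r}]=\pm\frac{[mC_{ij}]_{q_i}}{m}\,x^\pm_{j,r+m},\qquad
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}
\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},\label{hx}\\
x^\pm_{i,r+1}x^\pm_{i,s}-q_i^{\pm2}x^\pm_{i,s}x^\pm_{i,r+1}
=q_i^{\pm2}x^\pm_{i,r}x^\pm_{i,s+1}-x^\pm_{i,s+1}x^\pm_{i,r},\label{xx}
\end{gather}
where
$$
\Phi_i^\pm(u)=\sum_{r\in\Z}\phi^\pm_{i,r}u^r
=k_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{m>0}h_{i,\pm m}u^{\pm m}\Big).
$$
For $\g=\sw_2$ these are all the relations.

Let $B$ be the subalgebra generated by $x_i^+$, $i\in\hat I$, graded by
the root lattice of $\G$. By construction $k_i^{-1}x^-_{i,1}$ is, up to
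sign, a positive real root vector \cite{B,BCP}, so
\begin{equation}\label{inB}
x^-_{i,1}\in k_iB_{\delta-\al_i}.
\end{equation}
Let $\Omega$ be the anti-automorphism of $U$ which exchanges $x_i^+$
with $x_i^-$ and inverts $q$ and the $k_i$. It reverses the coproduct,
and $\Omega x^\pm_{i,r}=x^\mp_{i,-r}$, $\Omega h_{i,m}=h_{i,-m}$
(see \cite[Proposition 1.3]{CP2}).

\subsection{Restricted integral form}

Let $U^\res$ be the Hopf $\C[q,q^{-1}]$--subalgebra generated by the
$k_i^{\pm1}$ and the divided powers of the $x_i^\pm$. Set
$$
\PP_i^\pm(u)=\sum_{m\geq0}P_{i,\pm m}u^{\pm m}
=\exp\Big(-\sum_{m>0}\frac{h_{i,\pm m}}{[m]_{q_i}}u^{\pm m}\Big).
$$
(The sign in $\PP_i^-$ is misprinted in \cite{FM}. The one above agrees
with the formulas used there.) Let $U^\res_\pm$ be generated by the
divided powers of the $x^\pm_{i,r}$, and let $U^\res_{\mathfrak h}$ be
generated by the $k_i^{\pm1}$, $\qb{k_i}{m}$ and $P_{i,m}$. By
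\cite[Proposition 6.1]{CP2}, these are subalgebras of $U^\res$, and
multiplication gives an isomorphism
\begin{equation}\label{tri}
U^\res_-\ot U^\res_{\mathfrak h}\ot U^\res_+\simeq U^\res .
\end{equation}

Let $K\supset\C$ be an algebraically closed field and $\ze\in K^\times$.
The base change $q\mapsto\ze$ turns $U^\res$ into a Hopf $K$--algebra
$U^\res_\ze\G$. Put $\ze_i=\ze^{r_i}$. For $i\in I$, attaching the index
$i$ to the Drinfeld generators defines an algebra homomorphism
$\varphi_i:U^\res_{\ze_i}\su\to U^\res_\ze\G$.

Two choices of $(K,\ze)$ will matter. The first is $(\C,\ep)$, where
$\ep$ is a root of unity. The second is $(K_\ep,q)$, where
$K_\ep\supset\C(q)$ is the field of Puiseux series in $q-\ep$.

\subsection{Finite-dimensional representations}\label{reps}

Modules are finite-dimensional and of type 1, as in \cite{FM}. That is,
$V=\bigoplus V_\la$, where $k_i$ and $\qb{k_i}{m}$ act on $V_\la$ by
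$\ze_i^{\la_i}$ and $\qb{\la_i}{m}_{\ze_i}$. Elements of weight $\beta$
send $V_\la$ to $V_{\la+\beta}$, and weights add in tensor products.

A highest weight vector is an eigenvector of $U^\res_{\mathfrak h}$
which is killed by all $(x^+_{i,r})^{(m)}$, $m>0$. Every nonzero module
over $K$ has one, in any maximal weight space. By \eqref{tri}, the
submodule generated by a highest weight vector $v$ is spanned by $v$
and vectors of lower weight. By the usual Verma module argument, it has
a unique irreducible quotient, which depends only on the eigenvalues of
$v$.

Let $\OO\subset\C(q)$ be the ring of functions with no pole at $\ep$.
Call an irreducible $U$--module $V$ over $\C(q)$ \emph{regular at $\ep$}
if it has a highest weight vector $v$ on which all $P_{i,m}$, $m\in\Z$,
act by elements of $\OO$. Put $L=\OO\,U^\res v$. The specialization of
$V$ is the $U^\res_\ep\G$--module
$$
V^\res_\ep=U^\res v\ot_{\C[q,q^{-1}]}\C=L/(q-\ep)L .
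$$
Its dimension is found by the classical dual lattice argument.

\begin{lem}\label{lattice}
$L$ is a free $\OO$--module of rank $d=\dim V$.
\end{lem}

\begin{proof}
Let $v^*\in V^*$ take the value $1$ at $v$ and vanish on the other
weight spaces. By \eqref{tri}, $v^*(L)\subset\OO$. The common kernel of
the functionals $v^*\circ x$, $x\in U^\res$, is a proper submodule of
$V$, hence zero. So $d$ of them form a basis of $V^*$, and they embed
$L$ into $\OO^d$. It remains to note that $\OO$ is a principal ideal
domain and that $L$ spans $V$.
\end{proof}

\begin{remark}
The Drinfeld polynomials of $V$ are the eigenvalues of the $\PP_i^+(u)$
on $v$. By Proposition \ref{top} below, $V$ is regular if their
coefficients lie in $\OO$ and their leading coefficients do not vanish
at $\ep$. In \cite{FM} the coefficients are taken in $\C[q,q^{-1}]$, and
the second condition is tacit: if it fails, some $P_{i,-m}$ acts on $v$
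with a pole at $\ep$, and $V^\res_\ep=0$. So regularity covers all the
specializations considered there.
\end{remark}

\section{The $\ep$--characters}

\subsection{Definition}

Let $V$ be a $U^\res_\ze\G$--module. Choose a basis of weight vectors in
which the commuting operators $P_{i,m}$ are triangular. Each basis
vector gives a \emph{loop weight}
$(\la_i,\Gamma_i^+(u),\Gamma_i^-(u))_{i\in I}$, where $\la$ is its
weight and $\Gamma^\pm_i(u)$ is the diagonal entry of $\PP_i^\pm(u)$.
Loop weights lie in the abelian group
$$
\mathcal G=\prod_{i\in I}\Big(\Z\times(1+uK[[u]])\times
(1+u^{-1}K[[u^{-1}]])\Big).
$$
Let $\chi_\ze(V)\in\Z[\mathcal G]$ be their sum. It does not depend on
the basis and is additive in exact sequences. So $\chi_\ze$ is defined
on the Grothendieck ring $\Rep U^\res_\ze\G$.

For $a\in K^\times$, let $Y_{i,a}\in\mathcal G$ have $i$-th component
$(1,\,1-au,\,1-(au)^{-1})$ and trivial other components. These elements
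freely generate an abelian subgroup of $\mathcal G$, and an element of
this subgroup is determined by its series $\Gamma_i^+$. For $(\C,\ep)$
we obtain the $\ep$--character of \cite{FM}. For a $U$--module $V$, the
$q$--character $\chi_q(V)$ is the character of $V\ot K_\ep$.

\begin{thm}\label{main}
{\rm(i)} The map $\chi_\ze$ is an injective ring homomorphism
$$
\Rep U^\res_\ze\G\longrightarrow
\Z[Y_{i,a}^{\pm1}]_{i\in I,\,a\in K^\times}.
$$
In particular, this holds for $\chi_\ep$ at every root of unity $\ep$.

{\rm(ii)} Let $V$ be an irreducible $U$--module which is regular at
$\ep$. If $Y_{i,a}$ occurs in $\chi_q(V)$, then $a$ has a finite
nonzero value $a(\ep)$ at $q=\ep$. The substitution
$Y_{i,a}\mapsto Y_{i,a(\ep)}$ takes $\chi_q(V)$ to
$\chi_\ep(V^\res_\ep)$.
\end{thm}

Part (i) includes the assertion that every loop weight is a monomial in
the $Y_{i,a}^{\pm1}$, which is \cite[Lemma 3.1]{FM}. The proof is
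completed in Section \ref{end}.

\subsection{Tensor products}

Put $N=\bigoplus_{\beta>0}U\ot U_\beta$. This is an ideal of the
algebra $R=(U\ot U_0)\oplus N$. We write $\equiv$ for congruence modulo
$N$.

\begin{lem}\label{coprod}
$\Delta\PP_i^\pm(u)\equiv\PP_i^\pm(u)\ot\PP_i^\pm(u)$.
\end{lem}

\begin{proof}
Write $e_r=x^+_{i,r}$, $f_r=x^-_{i,r}$, $h=h_{i,1}$, and drop the index
$i$ from $k_i$ and $\phi^\pm_{i,r}$. By \eqref{inB},
$h=k^{-1}[e_0,f_1]$ lies in $B_\delta$. Thus
$\Delta h=\sum_\ga D_\ga$ with $D_\ga\in B_{\delta-\ga}k_\ga\ot B_\ga$,
where $k_\ga$ is the monomial in the $k_j$ corresponding to $\ga$. Here
$D_0=h\ot1$ and $D_\delta=1\ot h$. For $j\in I$ write
$D_{\al_j}=y_jk_j\ot x_j^+$ and $D_{\delta-\al_j}=x_j^+k_j^{-1}\ot y_j'$.
The standard commutation formula \cite[3.1.6]{L} reads
$$
[h,x_j^-]=\frac{y_jk_j-k_j^{-1}y_j'}{q_j-q_j^{-1}} .
$$
The left side equals $-[C_{ij}]_{q_i}x^-_{j,1}\in Bk_j$, and
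$Bk_j\cap k_j^{-1}B=0$. Therefore
$$
y_j'=0\quad(j\in I),\qquad D_{\al_i}=-(q_i^2-q_i^{-2})f_1\ot e_0 .
$$
The algebra $B$ has a nondegenerate form for which the product is
adjoint to the coproduct, with the $k_\ga$ omitted
\cite[1.2.3--1.2.5, 33.1.5]{L}. So $y_j'=0$ says that $h$ is orthogonal
to $x_j^+B$. If $\ga\neq\delta$ contains $\al_0$, then
$B_{\delta-\ga}B_\ga\subset\sum_{j\in I}x_j^+B$, and hence $D_\ga=0$.
Thus
$$
\Delta h=h\ot1+1\ot h+\sum_{\ga>0}D_\ga\in R,
$$
where the last sum is over those $\ga$ which do not contain $\al_0$.

For $\ga\neq\al_i$ in this sum we have $[D_\ga,1\ot f_r]\equiv0$. Indeed,
the commutator vanishes if $\al_i$ does not occur in $\ga$, and
otherwise $\ga-\al_i>0$. So the operator
$\partial=-[2]_{q_i}^{-1}\on{ad}\Delta h$ satisfies
$$
\partial(1\ot f_r)\equiv1\ot f_{r+1}+f_1\ot(\phi_r^+-\phi_r^-),\qquad
\partial(f_s\ot\phi^\pm_t)\equiv f_{s+1}\ot\phi^\pm_t .
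$$
It also preserves $N$ and sends $\Delta f_r$ to $\Delta f_{r+1}$.
Starting from $\Delta f_0=1\ot f_0+f_0\ot\phi_0^-$, we get by induction
$$
\Delta f_r\equiv1\ot f_r+\sum_{s=1}^rf_s\ot\phi^+_{r-s}\qquad(r\geq1).
$$
The commutator with $\Delta e_0=e_0\ot1+k\ot e_0$ gives
$\Delta\phi^+_r\equiv\sum_{s=0}^r\phi^+_s\ot\phi^+_{r-s}$. Taking
logarithms in $(R/N)[[u]]$, we find
$\Delta h_{i,m}\equiv h_{i,m}\ot1+1\ot h_{i,m}$ for $m>0$. This proves
the lemma for $\PP_i^+$. For $\PP_i^-$ apply $\Omega\ot\Omega$ and
exchange the factors. This operation preserves each
$U_{-\beta}\ot U_\beta$.
\end{proof}

\begin{cor}\label{mult}
$\chi_\ze(V\ot V')=\chi_\ze(V)\chi_\ze(V')$.
\end{cor}

\begin{proof}
Both sides of Lemma \ref{coprod} have coefficients in the graded
algebra $U^\res\ot U^\res$, so the congruence specializes to $q=\ze$.
Filter $V\ot V'$ by the height of the weight in the second factor. On
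the associated graded space, $\PP_i^\pm(u)$ acts as
$\PP_i^\pm(u)\ot\PP_i^\pm(u)$.
\end{proof}

\subsection{The case $\g=\sw_2$}

In this subsection we omit the index $i$ and write $e_r=x_r^+$,
$f_r=x_r^-$. The two-dimensional evaluation module $W(a)$ has a basis
$v_\pm$ of weights $\pm1$, with
\begin{gather*}
f_rv_+=(qa)^rv_-,\qquad e_rv_-=(qa)^rv_+,\\
h_mv_+=\frac{[m]_q}{m}a^mv_+,\qquad
h_mv_-=-\frac{[m]_q}{m}(q^2a)^mv_- .
\end{gather*}
The relations are checked directly. The span of $v_\pm$ over
$\C[q^{\pm1},a^{\pm1}]$ is stable under $U^\res$, so $W(a)$ is defined
for $q=\ze$ and any $a\in K^\times$. Its character is
$Y_a+Y_{a\ze^2}^{-1}$. By Corollary \ref{mult}, the module
$W(\mathbf a)=W(a_1)\ot\dots\ot W(a_n)$ has character
\begin{equation}\label{chiW}
\chi_\ze(W(\mathbf a))=\prod_{s=1}^n\big(Y_{a_s}+Y_{a_s\ze^2}^{-1}\big).
\end{equation}
In particular, $v_+^{\ot n}$ is a highest weight vector of loop weight
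$Y_{a_1}\cdots Y_{a_n}$.

\begin{lem}\label{garland}
Let $v$ be a highest weight vector of weight $n$ in a
$U^\res_\ze\su$--module. Then for $m\geq0$,
\begin{align*}
e_0^{(m)}f_1^{(m)}v&=(-1)^m\ze^{m(n-m+1)}P_mv,\\
e_{-1}^{(m)}f_0^{(m)}v&=(-1)^m\ze^{-m(n-m+1)}P_{-m}v .
\end{align*}
\end{lem}

\begin{proof}
Let $H\in U^\res_{\mathfrak h}$ be the Cartan component of
$e_0^{(m)}f_1^{(m)}$ in \eqref{tri}. The other components kill all
highest weight vectors. It suffices to show that
\begin{equation}\label{H}
H=(-1)^mq^{-m(m-1)}k^mP_m,
\end{equation}
since $\Omega H$ is the Cartan component of $e_{-1}^{(m)}f_0^{(m)}$.

Reordering $e_0^mf_1^m$ over $\C(q)$ by means of \eqref{hx} produces
only nonnegative indices and preserves their sum. So $H$ is a
polynomial in $k,h_1,\dots,h_m$, or equivalently in $k,P_1,\dots,P_m$.
We identify this polynomial by evaluating it on
$w=v_+^{\ot n}\in W(\mathbf a)$, for $(K,\ze)=(K_\ep,q)$ and arbitrary
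$n\geq m$.

By \eqref{inB}, $k^{-1}f_1$ is proportional to the Chevalley generator
of degree $\al_0$. Hence $\Delta f_1=f_1\ot k+1\ot f_1$, while
$\Delta e_0=e_0\ot1+k\ot e_0$. For an $m$--element subset
$J\subset\{1,\dots,n\}$, let $w_J$ be the basis vector with $v_-$
exactly in the places $J$. Let $c_J$ count the pairs $s<t$ with
$s\in J$, $t\notin J$. Then
$$
f_1^{(m)}w=\sum_Jq^{c_J}\Big(\prod_{s\in J}qa_s\Big)w_J,\qquad
e_0^{(m)}w_J=q^{m(n-m)-c_J}w,
$$
because in each case the sum over the orderings of $J$ cancels
$[m]_q!$. As $\PP^+(u)w=\prod_s(1-a_su)\,w$, the two sides of \eqref{H}
agree on $w$. The eigenvalues of $P_1,\dots,P_m$ on $w$ are
algebraically independent functions of $\mathbf a$, and the eigenvalue
$q^n$ of $k$ takes infinitely many values. This proves \eqref{H}.
\end{proof}

\begin{prop}\label{top}
Let $v$ be a highest weight vector of weight $n$ in a
finite-dimensional $U^\res_\ze\su$--module. Then $n\geq0$, and the loop
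weight of $v$ is $Y_{a_1}\cdots Y_{a_n}$ for some $a_s\in K^\times$.
\end{prop}

\begin{proof}
We may assume that $v$ generates the module. Let $(e,f)$ be either
$(e_0,f_0)$ or $(e_{-1},f_1)$. Both pairs satisfy the relations of
$U_q\sw_2$. So for a vector $w$ of weight $\mu$ we have
\cite[3.1.9]{L}
\begin{equation}\label{fe}
f^{(b)}e^{(a)}w=\sum_{t=0}^{\min(a,b)}\qb{b-a-\mu}{t}_\ze
e^{(a-t)}f^{(b-t)}w,
\end{equation}
and likewise with $e,f$ exchanged and $\mu$ replaced by $-\mu$. If $w$
has the lowest weight $-p$ and $p>0$, then $f^{(p)}e^{(p)}w=w$, so
$p\leq n$. Hence $n\geq0$ and all weights lie in $[-n,n]$. Similarly
$e^{(n)}f^{(n)}v=v$, so $f^{(n)}v\neq0$. Finally,
\begin{equation}\label{down}
f^{(n-j)}w=f^{(n)}e^{(j)}w\qquad
\text{if $w$ has weight $n-2j$ and $0\leq j\leq n$},
\end{equation}
since the terms of \eqref{fe} with $t<j$ pass through weights below
$-n$.

Write $P_mv=p_mv$. For $m>n$ we have $f_0^{(m)}v=f_1^{(m)}v=0$, so
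$p_{\pm m}=0$ by Lemma \ref{garland}. For $0\leq j\leq n$, formula
\eqref{down} and Lemma \ref{garland} give
\begin{align*}
f_0^{(n-j)}f_1^{(j)}v&=f_0^{(n)}e_0^{(j)}f_1^{(j)}v
=(-\ze)^j\,\ze^{j(n-j)}\,p_j\,f_0^{(n)}v,\\
f_1^{(j)}f_0^{(n-j)}v&=f_1^{(n)}e_{-1}^{(n-j)}f_0^{(n-j)}v
=(-\ze)^{j-n}\,\ze^{-j(n-j)}\,p_{j-n}\,f_1^{(n)}v .
\end{align*}
By \eqref{xx}, $f_1f_0=q^{-2}f_0f_1$ in $U$. So the second vector is
$\ze^{-2j(n-j)}$ times the first, that is,
$$
p_j\,f_0^{(n)}v=(-\ze)^{-n}\,p_{j-n}\,f_1^{(n)}v .
$$
Comparing with the case $j=n$, we obtain $p_j=p_np_{j-n}$. For $j=0$
this shows that $p_n\neq0$. Hence $\Gamma^+(u)=\prod_{s=1}^n(1-a_su)$
with $a_s\neq0$, and
$\Gamma^-(u)=\Gamma^+(u)/(p_nu^n)=\prod_{s=1}^n(1-(a_su)^{-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

(i) By Proposition \ref{top} and Section \ref{reps}, an irreducible
$U^\res_\ze\su$--module is a quotient of the submodule generated by
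$v_+^{\ot n}$ in some $W(\mathbf a)$. By \eqref{chiW}, its loop weights
are monomials in the $Y_a^{\pm1}$. By additivity, the same holds for
every $U^\res_\ze\su$--module. For general $\g$, the $i$-th component
of a loop weight of $V$ is a loop weight of the pull-back of $V$ under
$\varphi_i$. So $\chi_\ze$ takes values in $\Z[Y_{i,a}^{\pm1}]$. It is
a ring homomorphism by Corollary \ref{mult}.

By Section \ref{reps}, the character of an irreducible module consists
of a highest monomial, which determines the module, and monomials of
lower weight. Hence these characters are linearly independent, and
$\chi_\ze$ is injective.

(ii) Let $\widetilde\OO\subset K_\ep$ be the ring of series of
nonnegative valuation. By Lemma \ref{lattice},
$\widetilde L=L\ot_\OO\widetilde\OO$ is a lattice in $V\ot K_\ep$. It is
the sum of its weight spaces, and its reduction modulo the maximal
ideal is $V^\res_\ep$. In a weight space of $V\ot K_\ep$, take a common
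eigenvector of the $P_{i,m}$ and divide it by a coordinate of least
valuation. It then belongs to a basis of the corresponding weight space
of $\widetilde L$. Passing to the quotient and repeating, we make all
$P_{i,m}$ triangular in a weight basis of $\widetilde L$. Thus the loop
weights of $V$ have coefficients in $\widetilde\OO$, and their values
at $q=\ep$ are the loop weights of $V^\res_\ep$.

By (i), the $i$-th component of a loop weight of $V$ is a finite
product $\prod_aY_{i,a}^{m_a}$, with distinct $a$ and $m_a\neq0$. It
remains to show that each $a$ is a unit of $\widetilde\OO$. The
coefficients of $\log\Gamma_i^\pm(u)$ show that
$s_r=\sum_am_aa^r\in\widetilde\OO$ for all $r\in\Z$. Fix $a$, and choose
a polynomial $\sum_jg_jz^j\in K_\ep[z]$ which is $1$ at $a$ and $0$ at
the other parameters. Then $m_aa^r=\sum_jg_js_{r+j}$. So the valuation
of $a^r$ is bounded below as $r$ runs over $\Z$, and $a$ is a unit.
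\qed

\section{Frobenius homomorphism and $\ep$--characters}\label{frob}

\subsection{Frobenius pull-backs}

Let $l$ be the order of $\ep^2$. As in \cite{FM}, assume that $l>1$,
that $l$ is prime to $r^\vee$, and that $l\neq2$ in type $G_2$. Put
$\ep^*=\ep^{l^2}=\pm1$ and $\eta_i=o(i)^{l+1}$. Each $\ep_i^2$ has
order $l$, so
\begin{equation}\label{sign}
(-\ep_i)^l=-\ep_i^* .
\end{equation}
We mark the elements of $U^\res_{\ep^*}\G$ with a bar.

The Frobenius pull-back $\Fr^*V$ of a $U^\res_{\ep^*}\G$--module $V$ is
the space $V$, with all weights multiplied by $l$, on which
$U^\res_\ep\G$ acts by
\begin{equation}\label{Fr}
(x^\pm_{i,r})^{(nl)}\mapsto\eta_i^{rn}(\bar x^\pm_{i,r})^{(n)},\qquad
(x^\pm_{i,r})^{(m)}\mapsto0\quad\text{if }l\nmid m .
\end{equation}
For $r=0$ this is Lusztig's definition \cite[35.1.9]{L}. The general
case follows by applying $T_{\check\omega_i}^{\mp r}$, which commutes
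with the Frobenius homomorphism \cite[41.1.9]{L}. For
$\g=\sw_{2N+1}$, formula \eqref{Fr} is the definition adopted in
\cite{FM}.

\subsection{The $\ep$--characters of the pull-backs}

Put $\mathbf Y_{i,a}=\prod_{j=0}^{l-1}Y_{i,a\ep^{2j}}$ and
$\theta_i=(1-\eta_i)/2$. We compare two operators through their
commutation with the lowering operators, a device also used in
\cite{GTL}. For roots of unity of odd order, see also
\cite[\S9]{CP2} and \cite{Ga}.

\begin{thm}
Let $V$ be an irreducible $U^\res_{\ep^*}\G$--module. Then $\PP_i^+(u)$
acts on $\Fr^*V$ as $\bar\PP_i^+(\eta_iu^l)$. Consequently, the $i$-th
Drinfeld polynomial of $\Fr^*V$ is obtained from that of $V$ by
$u\mapsto\eta_iu^l$, and $\chi_\ep(\Fr^*V)$ is obtained from
$\chi_{\ep^*}(V)$ by
$\bar Y_{i,a^l}\mapsto\mathbf Y_{i,a\ep^{\theta_i}}$.
\end{thm}

\begin{proof}
Let $v\in V$ be a highest weight vector, of weight $\la$. Apply Lemma
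\ref{garland} through $\varphi_i$ in both modules. By \eqref{Fr},
$P_{i,m}v=0$ if $l\nmid m$, and
$$
(-\ep_i)^{nl}(\ep_i^*)^{n(\la_i-n)}P_{i,nl}v
=\eta_i^n(-\ep_i^*)^n(\ep_i^*)^{n(\la_i-n)}\bar P_{i,n}v .
$$
By \eqref{sign}, the two series agree on $v$. Since $[m]_{\pm1}\neq0$
for $m>0$, the operators $\bar x^-_{j,r}$ generate $V$ from $v$. So it
suffices to show that the two series conjugate each $\bar x^-_{j,r}$ in
the same way.

Fix $j$, write $f_r=x^-_{j,r}$, and let $S$ be the shift
$f_r\mapsto f_{r+1}$. Put $\QQ(u)=\PP_i^+(u)$ if $j\neq i$, and
$\QQ(u)=\PP_i^+(u)^{-1}$ if $j=i$. With $c=|C_{ij}|$, relation
\eqref{hx} gives
\begin{equation}\label{conj}
\QQ(u)f_r\QQ(u)^{-1}=\prod_s(1-q_i^suS)\,f_r,\qquad
s=c-1,\,c-3,\dots,1-c .
\end{equation}
By \eqref{xx}, every linear combination $y$ of the $f_r$ satisfies
$(Sy)y=q_j^{-2}y(Sy)$. The $q$--binomial theorem therefore gives
$$
(y-tSy)^{(m)}=\sum_{b=0}^m(-t)^bq_j^{-b(m-b)}y^{(m-b)}(Sy)^{(b)} .
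$$
Take the $l$-th divided power of \eqref{conj} and expand it by this
rule, one factor at a time. At each step, divided powers of order
strictly between $0$ and $l$ act on $\Fr^*V$ by zero, because they are
integral combinations of products of such divided powers of the $f_r$.
Only the terms $b=0$ and $b=l$ survive. So by \eqref{Fr},
$$
\QQ(u)\bar f_r\QQ(u)^{-1}
=\prod_s\big(1+\eta_j(-\ep_i^s)^lu^lS\big)\bar f_r
\qquad\text{on }\Fr^*V .
$$
Now $\eta_j(-\ep_i^s)^l=-\eta_i(\ep_i^*)^s$. For odd $l$ this follows
from \eqref{sign}. For even $l$ it says that $(-1)^co(j)=o(i)$ whenever
$c\neq0$. This is clear for $j=i$, and for $j\neq i$ it holds because
$r^\vee$, and hence $c$, is odd. By \eqref{conj} at $q=\ep^*$, the
series $\QQ(u)$ and $\bar\QQ(\eta_iu^l)$ conjugate the $\bar f_r$ by
the same invertible power series in $u^lS$. Then so do their inverses,
and the first assertion follows.

The other assertions follow from Theorem \ref{main}(i) and the identity
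$1-\eta_ia^lu^l=\prod_{j=0}^{l-1}(1-a\ep^{\theta_i+2j}u)$.
\end{proof}

\end{document}
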